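# Optimal Randomized Rates for Online b-Matching in Bounded-Degree Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Schubert determined the best deterministic competitive ratio for online $b$-matching in $(k,d)$-graphs with $k\ge d$. It is $1-\Theta(1/\sqrt b)$ for $k=d$, and $1-e^{-\Theta(b)}$ for fixed $k>d$. We determine the randomized rates in both regimes. For $k=d$ the optimal ratio is $1-\Theta(1/(b\sqrt d))$, uniformly in $b$ and $d$. The case $b=1$ closes the $\sqrt{\log d}$ gap left by Cohen and Wajc for online matching in regular graphs. For fixed $k>d$ the optimal ratio approaches 1 doubly exponentially in $b$, and we find the exact rate in the inner exponent. The guarantees hold for every individual server, so they also cover vertex weights.

## 1. Introduction

A set of servers is known in advance, and server $s$ has an integer capacity $b_s\ge1$. Requests arrive one at a time with their incident edges. Each is irrevocably matched to an adjacent server with spare capacity, or discarded. In a *$(k,d)$-graph* [12], every server $s$ has degree at least $kb_s$ and every request has degree at most $d$.

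Throughout, $k\ge d\ge2$ are integers known to the algorithm, and the input is fixed in advance (an oblivious adversary). Putting weight $1/d$ on the first $db_s$ edges of each server fills all servers fractionally. By integrality, the offline optimum fills them too.

The *loss* of an algorithm is one minus its competitive ratio. Let $L_{\rm det}(k,d,b)$ and $L_{\rm rand}(k,d,b)$ be the optimal deterministic and randomized losses when all capacities equal $b$.

### Previous results

**General capacities.** Extending the case $b=1$ of Naor and Wajc [12], Albers and Schubert [3] proved a formula equivalent to
$$L_{\rm det}(k,d,b)=\tfrac1b\,\mathbb E\big(b-\mathrm{Bin}(kb,1/d)\big)^+. \tag{1}$$
For $k=d$ this is $\Theta(1/\sqrt b)$. For fixed $k>d$, Cramér's theorem shows that it is $e^{-(\beta+o(1))b}$, where
$$\beta=\ln\frac dk+(k-1)\ln\frac{d(k-1)}{k(d-1)}>0 .$$
Since (1) is exact, any improvement must use randomization. Feng, Wu and Zhou [8] showed that random assignment attains (1), and they beat (1) for $b=1$.

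**Unit capacities.** On $d$-regular graphs, Cohen and Wajc [6] obtained loss $O(\sqrt{\log d/d})$ and proved a lower bound of $\Omega(1/\sqrt d)$. Their algorithm extends, with slightly weaker bounds, to vertex weights and to $(k,d)$-graphs [6, 13]. For small $d$, better guarantees come from online correlated selection. Gao et al. [9] give loss $2^{1-2^k}$ for $d=2$. Feng, Li, Wu and Zhou [7] give ratio at least $0.835$ on all $(d,d)$-graphs, with extensions to $k>d$. These bounds transfer to capacity $b$ by splitting servers, but the resulting loss does not decrease with $b$.

**Related work.** For $d=2$, loss $O(1/b)$ follows from subgaussian online vector balancing [10, 1]. An $O(1)$ discrepancy bound does not, however, give any decay in $d$. Cohen and Peng [5] treat $k\le d$ in the limit of large capacities.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. For every $d\ge2$ there is a randomized online algorithm under which, on every $(d,d)$-graph with arbitrary capacities, each server has expected unused capacity at most $C/\sqrt d$. Moreover, for all $b\ge1$ and $d\ge2$,
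$$\frac1{8\,b\sqrt d}\;\le\;L_{\rm rand}(d,d,b)\;\le\;\frac C{b\sqrt d}.$$

Thus the algorithm is $\big(1-C/(b_{\min}\sqrt d)\big)$-competitive for all $k\ge d$, with arbitrary capacities and vertex weights. The hard instances are biregular, so the optimal ratio for online matching in $d$-regular graphs is $1-\Theta(1/\sqrt d)$.

**Theorem 2.** Let $k\ge d\ge2$, $b\ge1$ and $L=L_{\rm det}(k,d,b)$. Then
$$\exp\Big(-\frac{2dk^2b^3}{L}\Big)\;\le\;L_{\rm rand}(k,d,b)\;\le\;eL\,\exp\Big(-\frac1{e\,dkb^2L}\Big).$$
The upper bound holds for the expected unused fraction of each server. In particular, for fixed $k>d$ and $b\to\infty$,
$$L_{\rm rand}(k,d,b)=\exp\big(-e^{(\beta+o(1))b}\big).$$

The constant $C$ is large and not optimized, so Theorem 1 does not supersede the numerical bounds of [7] for small parameters. We make no running-time claim for its algorithm. The algorithm of Theorem 2 is a simple softmax rule on a precomputed table.

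### Ideas and credit

For Theorem 1 we maintain *virtual loads* that are exactly independent, have prescribed laws, and have bounded variance. Maintaining an exact law is the idea behind the Gaussian fixed point walk of Liu, Sah and Sawhney [11]; see also [1, 4]. We add two ingredients. The first is a band-limited law that a single assignment can shift exactly by $(1/d,\dots,1/d)$. The second is a way of clipping this law to $[0,b]$ at a total cost of $O(1/\sqrt d)$ per server. The lower bound adapts the regrouping instance of [6].

Theorem 2 uses the potential underlying [3] and an induction over all sets of servers in the style of [9]. Its lower bound combines an economical version of the adversary of [12, 3] with the standard device of guessing the algorithm's answers, as in [2].

**Notation.** We write $x\lesssim y$ if $x$ is at most an absolute constant times $y$. We write $x\approx y$ if $0.99y\le x\le1.01y$. The $s$-th unit vector is $\mathbf e_s$. Fix $\varepsilon=10^{-3}$.

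## 2. An exactly balanced walk

**Lemma 3.** There is an entire function $f$, positive on $\mathbb R$, such that for all real $z,m$ and all $n\ge0$,
$$|f^{(n)}(z)|\le\varepsilon^nf(z),\qquad f(z)\lesssim(1+|z|)^{-10},\qquad \sum_{u\in\mathbb Z}f(u-m)=1 .$$

*Proof.* Let
$$F(z)=\Big(\frac{\cosh1-\cos z}{1+z^2}\Big)^5 .$$
This is entire, since the numerator vanishes at $\pm i$. On $\mathbb R$ it lies between two positive multiples of $(1+|z|)^{-10}$. On $\mathbb C$ it satisfies $|F(z)|\lesssim e^{5|\mathrm{Im}\,z|}(1+|z|)^{-10}$.

Since $1+|z|\le(1+|z+w|)e^{|w|}$, there is $C_0\ge1$ with $|F(z+w)|\le C_0e^{15|w|}F(z)$ for real $z$ and complex $w$. Cauchy's estimate on a circle of radius $n$ gives $|F^{(n)}(z)|\le C_1^nF(z)$, where $C_1=C_0e^{15}$. Hence $f(z)=cF(\varepsilon z/C_1)$ has the first two properties for any constant $c>0$.

The function $\Sigma(m)=\sum_uf(u-m)$ is smooth and 1-periodic, and $|\Sigma^{(n)}|\le\varepsilon^n\Sigma$. Integrating by parts $n$ times bounds each nonconstant Fourier coefficient by $\varepsilon^n\max\Sigma$. Letting $n\to\infty$ shows that $\Sigma$ is constant. Choose $c$ so that $\Sigma=1$. ∎

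Write $\Pr_m$ for the law of an integer random variable $U$ with mass function $f(\cdot-m)$. Lemma 3 gives
$$\mathbb E_m|U-m|^8\lesssim1,\qquad f(j-t)\le e^{\varepsilon|t-m|}f(j-m). \tag{2}$$
For $m\in\mathbb R^d$, let $\Pi_m(u)=\prod_sf(u_s-m_s)$, a product law on $\mathbb Z^d$.

**Lemma 4.** For every $m\in\mathbb R^d$ there are functions $a_1,\dots,a_d$ on $\mathbb Z^d$ such that:

- (a) $\sum_sa_s=1$ and $a_s\approx1/d$.
- (b) If $U\sim\Pi_m$ and $\Pr(\sigma=s\mid U)=a_s(U)$, then $U+\mathbf e_\sigma\sim\Pi_{m+(1/d,\dots,1/d)}$.
- (c) For $i\ne s$, changing $u_i$ arbitrarily changes $a_s(u)$ by $O(d^{-2})$.

*Proof.* Work in the Banach algebra of real power series $A=\sum_\alpha c_\alpha z^\alpha$ in $z_1,\dots,z_d$ with finite norm $\|A\|=\sum|c_\alpha|\varepsilon^{|\alpha|}$. Define
$$A[u]=\sum_\alpha c_\alpha\,\partial_m^\alpha\Pi_m(u).$$
By Lemma 3, $|A[u]|\le\|A\|\,\Pi_m(u)$. With $\bar z=\frac1d\sum_iz_i$, we have
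$$(e^{z_s}A)[u]=A[u-\mathbf e_s],\qquad e^{\bar z}[u]=\Pi_{m+(1/d,\dots,1/d)}(u).$$
Both identities are Taylor's theorem. For the first, apply it to monomials $A$ and extend by continuity.

Let $\varphi(y)=y/(e^y-1)=1-y/2+\cdots$, whose Taylor coefficients are at most 1 in absolute value. Put
$$y_s=z_s-\bar z,\qquad \bar\varphi=\frac1d\sum_i\varphi(y_i),\qquad A_s=\frac{\varphi(y_s)}{d\,\bar\varphi},\qquad a_s(u)=\frac{A_s[u]}{\Pi_m(u)} .$$
Since $\|y_s\|\le2\varepsilon$, both $\varphi(y_s)$ and $\bar\varphi$ are within $3\varepsilon$ of 1. So $\bar\varphi$ is invertible and $\|dA_s-1\|\le7\varepsilon$. Also $\sum_sA_s=1$. This proves (a).

Next,
$$\sum_sA_s(e^{y_s}-1)=\frac{\sum_sy_s}{d\bar\varphi}=0,$$
so $\sum_se^{z_s}A_s=e^{\bar z}$. Evaluating at $u$ gives (b).

For (c), substitute $z_i=0$. This changes $y_j$ by norm $\varepsilon/d$ for $j\ne i$, and changes $y_i$ by norm at most $\varepsilon$. The map $\varphi$ is Lipschitz on the ball of radius $2\varepsilon$, and inversion is Lipschitz near 1. So $\varphi(y_s)$ and $\bar\varphi$ change by $O(1/d)$, and $A_s$ changes by $O(d^{-2})$. Finally, if a series $A$ does not involve $z_i$, then $A[u]/\Pi_m(u)$ does not depend on $u_i$. ∎

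**Lemma 5.** Let $J_t(j)=\partial_t\Pr_t(U>j)$. Then $\sum_jJ_t(j)=1$, and $J_t(j)\approx f(j-m)$ whenever $|t-m|\le1$. In particular, $\mathbb E_{m'}U-\mathbb E_mU=m'-m$.

*Proof.* Use the same calculus in one variable, at parameter $t$. The identity $(e^z-1)\varphi(z)=z$ says that
$$\varphi(z)[j-1]-\varphi(z)[j]=\partial_tf(j-t).$$
Summing over all indices above $j$ gives $J_t(j)=\varphi(z)[j]$. The approximation follows from $\|\varphi(z)-1\|\le2\varepsilon$ and (2). The sum is 1 because $\sum_j\partial_t^nf(j-t)=0$ for $n\ge1$. ∎

## 3. The algorithm for Theorem 1

### The schedule of one server

Fix a capacity $b$. Let $\mathrm{clip}(x)=\min(b,\max(0,x))$ and $I=\{0,\dots,b-1\}$. Increasing an integer $u$ by one changes $\mathrm{clip}(u)$ exactly when $u\in I$.

Let $\nu_m$ be the law of $\mathrm{clip}(U)$ under $\Pr_m$. Let $\nu_{-\infty}$ and $\nu_{+\infty}$ be the point masses at $0$ and $b$. Define
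$$\tau(m)=\mathbb E_m\,\mathrm{clip}(U),\qquad \pi(m)=\Pr\nolimits_m(U\in I)\in(0,1).$$
By Lemma 5, $\nu_m$ is stochastically increasing in $m$. Also $\tau'(m)=\sum_{j\in I}J_m(j)$, so $\tau'\approx\pi$ and $\tau'\le1$. The function $\tau$ increases continuously from $0$ to $b$. By (2),
$$1-\pi(m)\lesssim(1+D)^{-8}\ \text{ if } m\in[0,b],\qquad \pi(m)\lesssim(1+D)^{-8}\ \text{ otherwise}, \tag{3}$$
where $D=\mathrm{dist}(m,\{0,b\})$.

The points $m^{(t)}=\tau^{-1}(t/d)$, for $t=0,\dots,db$, divide $[-\infty,\infty]$ into $db$ intervals, which we call *steps*. Each has length at least $1/d$. A step is *short* if its length is at most $1/d+1/100$, and *long* otherwise.

**Lemma 6.** There are $O(\sqrt d)$ long steps, and
$$\sum_{\text{short steps }[m,m']}(1-\pi(m))^{1/2}\,\pi(m)^{-3/4}\lesssim d .$$
Short steps exist when $b$ is large enough.

*Proof.* By (3), there is an absolute constant $\Lambda$ such that $\tau'\ge0.985$ on $[\Lambda,b-\Lambda]$. Every step inside this interval is short, and such steps exist for large $b$.

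For $x>0$, the second moment bound from (2) gives $\tau(-x)\lesssim1/x$ and $b-\tau(b+x)\lesssim1/x$. So only $O(\sqrt d)$ steps lie inside $[-\infty,-\sqrt d]$ or $[b+\sqrt d,\infty]$. Every other long step meets $[-\sqrt d,\Lambda]\cup[b-\Lambda,b+\sqrt d]$ and has length above $1/100$. There are $O(\sqrt d)$ of these.

On a short step, $\pi$ and $1-\pi$ vary by bounded factors, by (2). Also $1/d\lesssim\int_m^{m'}\pi$. Hence the displayed sum is
$$\lesssim d\int_{\mathbb R}(1-\pi)^{1/2}\pi^{1/4}.$$
By (3), the integrand is $\lesssim(1+D)^{-2}$, so the integral is bounded uniformly in $b$. ∎

### One request

The following statement is proved in Section 4.

**Proposition 7.** Consider $d$ servers, where server $s$ has capacity $b_s$ and a short step $[m_s,m_s']$. Write $\nu_s=\nu_{m_s}$, $\nu_s'=\nu_{m_s'}$ and $\pi_s=\pi(m_s)$, each computed with capacity $b_s$. There is a random triple $(\ell,\sigma,\ell')$ with
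$$\ell\sim\bigotimes_s\nu_s,\qquad \ell'\sim\bigotimes_s\nu_s',\qquad \sigma\in\{1,\dots,d,\bot\},$$
such that for every $s$,
$$\mathbb E\big|\ell_s'-\ell_s-\mathbf 1[\sigma=s]\big|\lesssim d^{-3/2}(1-\pi_s)^{1/2}\pi_s^{-3/4}.$$

### The algorithm

Ignore all edges of server $s$ after its first $db_s$. Its $t$-th edge corresponds to its $t$-th step. Each server has a virtual load $\ell_s$, initially 0. When a request arrives, do the following.

1. For each neighbor whose current step $[m,m']$ is long, update $\ell_s$ independently, using the monotone coupling of $\nu_m$ and $\nu_{m'}$.
2. Take the neighbors whose current step is short, and pad them to exactly $d$ with fresh dummy servers. A dummy has some fixed capacity and short step $[m,m']$, and an independent virtual load drawn from $\nu_m$.
3. Given the virtual loads $\ell$ of these $d$ servers, sample $(\sigma,\ell')$ from the conditional law in Proposition 7, and replace $\ell$ by $\ell'$. If $\sigma$ is a real server, *offer* it the request. It accepts if it has spare capacity.

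*Proof of the upper bound in Theorem 1.* The steps involved in a request depend only on the input. By induction, the virtual loads are mutually independent at all times, and a server that has seen $t\le db_s$ edges has law $\nu_{m^{(t)}}$. Indeed, each update uses only the coordinates being updated and fresh randomness, and it maps their product law to the next product law.

Thus $\ell_s$ starts at $0$ and ends at $b_s$. In each step, call the change in $\ell_s$ minus the number of offers to $s$ the *correction*. The unused capacity of $s$ is at most the sum of its absolute corrections.

A long step contributes exactly $1/d$ in expectation. By Lemma 6 and Proposition 7, the expected total is
$$\lesssim \sqrt d\cdot d^{-1}+d\cdot d^{-3/2}\lesssim d^{-1/2}.\qquad∎$$

## 4. Proof of Proposition 7

The plan is to clip the walk of Lemma 4. Clipping wastes some assignments, and each server needs equally many extra assignments on average to stay on schedule. Waste and need occur in different states, so they must be reconciled. We let the half of the servers with larger $\pi_s$ absorb the imbalance of the other half.

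### 4.1 Flows

Signed measures below are finitely supported on a lattice, and $\|\cdot\|$ now denotes the $\ell_1$ norm. For a function $F$ and a measure $\rho$, write $F\rho$ for the pointwise product. Define
$$(\Delta_sr)(x)=r(x-\mathbf e_s)-r(x).$$
This is the net inflow at $x$ when each point $y$ sends mass $r(y)$ to $y+\mathbf e_s$. In one dimension we write $\Delta$.

**Lemma 8.** Suppose probability measures $\rho,\rho'$ satisfy $\rho'-\rho=\sum_s\Delta_sr_s$. Then they have a coupling $(x,x')$ with $\mathbb E|x_s'-x_s|\le\|r_s\|$ for all $s$ simultaneously.

*Proof.* Orient each lattice edge so that its flow is nonnegative. Decompose the flow into cycles and into paths from $(\rho-\rho')^+$ to $(\rho'-\rho)^+$. Move mass along the paths, and leave $\min(\rho,\rho')$ in place. The total movement in direction $s$ is at most $\|r_s\|$. ∎

### 4.2 Ingredients

Order the servers so that $\pi_1\ge\dots\ge\pi_d$. Put
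$$\eta_s=(d\pi_s)^{-1/2},\qquad v_s=(1-\pi_s)^{1/2}\eta_s,\qquad \Gamma_s=d^{-1}(1-\pi_s)^{1/2}\pi_s^{-1/4}.$$
The bound to be proved is $O(\Gamma_s\eta_s)$. Both $\eta_s$ and $v_s$ are nondecreasing in $s$, and $v_s/d\le\Gamma_s\eta_s$.

Let $\mu=\bigotimes_s\nu_s$ and $\mu'=\bigotimes_s\nu_s'$. Let $\mu_{-s}$ be $\mu$ with its $s$-th factor omitted. Let $U\sim\Pi_m$, and let $\ell\sim\mu$ be its coordinatewise clipping.

With $I_s=\{0,\dots,b_s-1\}$, define the following functions of $\ell_s$:
$$\iota_s=\Pr(U_s\in I_s\mid\ell_s),\qquad h_s=\frac{\iota_s}{\pi_s},\qquad h_s^+(j)=\frac{(h_s\nu_s)(j-1)}{\nu_s(j)} .$$
We have $(\iota_s\nu_s)(j)=\mathbf 1[j\in I_s]f(j-m_s)$, and $\nu_s(j)\ge f(j-m_s)$ for $0\le j\le b_s$. Hence, using (2),
$$\mathbb Eh_s=\mathbb Eh_s^+=1,\qquad 0\le h_s,\,h_s^+\le2/\pi_s. \tag{4}$$

Let $\delta_s=m_s'-m_s-1/d\in[0,1/100]$. Define the productive, wasted and extra assignment rates by
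$$P_s=\mathbb E\big[a_s(U)\mathbf 1[U_s\in I_s]\,\big|\,\ell\big],\qquad W_s=\mathbb E\big[a_s(U)\mathbf 1[U_s\notin I_s]\,\big|\,\ell\big],$$
$$K_s(j)=\frac{\mathbf 1[j\in I_s]}{\nu_s(j)}\int_{m_s+1/d}^{m_s'}J_t(j)\,dt .$$
Put $B_s=\mathbb E[W_s\mid\ell_s]$ and $R_s=K_s-B_s$. Then $K_s$, $B_s$ and $R_s$ are functions of $\ell_s$ alone. Lemmas 4(a) and 5 give, pointwise,
$$\sum_s(P_s+W_s)=1,\quad P_s\approx\frac{\iota_s}d,\quad W_s\approx\frac{1-\iota_s}d,\quad B_s\approx\frac{1-\iota_s}d,\quad K_s\approx\delta_s\iota_s. \tag{5}$$
In particular $R_s\le0.011$, and $B_s>0$ exactly when $\ell_s\in\{0,b_s\}$. Let $\alpha_s=\mathbb EK_s$.

**Lemma 9.**

- (a) $\mathbb ER_s=0$, $\;\alpha_s\lesssim(1-\pi_s)/d\le\Gamma_s$, and $\mathbb ER_s^2\lesssim v_s^2/d$.
- (b) $P_s+K_s\ge h_s/(2d)$.
- (c) $R_s\nu_s=\Delta\gamma_s$ for a signed measure $\gamma_s$ with $\|\gamma_s\|\lesssim\Gamma_s$.
- (d) $\mathbb E\big[|W_s-B_s|\,\big|\,\ell_s,\ell_t\big]\lesssim B_s/\sqrt d$ for all $s,t$, including $t=s$.
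- (e) $\mu'-\mu=\sum_s\Delta_s\big((P_s+K_s)\mu+r_s^0\big)$ for signed measures $r_s^0$ with $\|r_s^0\|\lesssim\alpha_s\eta_s$.

*Proof.* (a) By Lemmas 4(b) and 5,
$$\mathbb E(P_s+W_s)=1/d,\qquad \mathbb EP_s=\tau(m_s+1/d)-\tau(m_s).$$
By definition, $\mathbb EK_s=\tau(m_s')-\tau(m_s+1/d)$. So $\mathbb E(P_s+K_s)=1/d$ as well. Hence $\alpha_s=\mathbb EW_s=\mathbb EB_s\lesssim(1-\pi_s)/d$. Since $\alpha_s\approx\delta_s\pi_s$, we also get
$$\delta_s\lesssim\frac{1-\pi_s}{d\pi_s}. \tag{6}$$
Finally, $\mathbb ER_s^2\le\mathbb EK_s^2+\mathbb EB_s^2\lesssim\alpha_s(\delta_s+1/d)\lesssim v_s^2/d$.

(b) Taking expectations in (5) gives $1/d=\mathbb E(P_s+K_s)\le1.01\,\pi_s(\delta_s+1/d)$. Pointwise, $P_s+K_s\ge0.99\,\pi_s(\delta_s+1/d)h_s$. Combine the two.

(c) The measures $K_s\nu_s$ and $B_s\nu_s$ have equal mass, so we may take $\gamma_s(j)=\sum_{i>j}(R_s\nu_s)(i)$. Its norm is the transportation distance between these measures. That distance is at most $\mathbb E[(K_s+B_s)|\ell_s-c|]$ for any real $c$.

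Choose $c=\mathrm{clip}(m_s)$, so that $|\ell_s-c|\le|U_s-m_s|$. By (5), Hölder's inequality, (2) and (6),
$$\begin{aligned}\|\gamma_s\|&\lesssim\delta_s\,\mathbb E\big[|U_s-m_s|;\,U_s\in I_s\big]+\tfrac1d\,\mathbb E\big[|U_s-m_s|;\,U_s\notin I_s\big]\\&\lesssim\delta_s\pi_s^{3/4}+\tfrac1d(1-\pi_s)^{3/4}\lesssim\Gamma_s .\end{aligned}$$

(d) Let $\bar a_s=\mathbb E[a_s(U)\mid U_s]$, and condition on $U_s,U_t$. By Lemma 4(c), the conditional mean of $a_s(U)$ is within $O(d^{-2})$ of $\bar a_s$. By Lemma 4(c) and the Efron–Stein inequality, its conditional variance is $O(d^{-3})$. Thus
$$\mathbb E\big[|a_s(U)-\bar a_s|\,\big|\,U_s,U_t\big]\lesssim d^{-3/2}.$$
By independence of the coordinates, $W_s-B_s=\mathbb E\big[(a_s(U)-\bar a_s)\mathbf 1[U_s\notin I_s]\mid\ell\big]$. So the left side of (d) is $\lesssim d^{-3/2}(1-\iota_s)\lesssim B_s/\sqrt d$.

(e) Let $\tilde\nu_s=\nu_{m_s+1/d}$ and $\tilde\mu=\bigotimes_s\tilde\nu_s$. Clipping Lemma 4(b) gives $\tilde\mu-\mu=\sum_s\Delta_s(P_s\mu)$. The definition of $K_s$ gives $\nu_s'-\tilde\nu_s=\Delta(K_s\nu_s)$. Changing one factor at a time,
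$$\mu'-\tilde\mu=\sum_s\Delta_s(K_s\mu^{(s)}),\qquad \mu^{(s)}=\bigotimes_{i<s}\nu_i'\otimes\nu_s\otimes\bigotimes_{i>s}\tilde\nu_i .$$
So the identity holds with $r_s^0=K_s(\mu^{(s)}-\mu)$, which has norm $\alpha_s\|\mu^{(s)}-\mu\|$.

By (2), $|\tilde\nu_i/\nu_i-1|\lesssim1/d$. By (5) and (6), $|\nu_i'-\tilde\nu_i|/\nu_i\lesssim(h_i+h_i^+)/d$. With (4), this gives
$$\chi^2(\tilde\nu_i\,\|\,\nu_i)\lesssim d^{-2},\qquad \chi^2(\nu_i'\,\|\,\nu_i)\lesssim\frac1{d^2\pi_i}.$$
Relative entropy is at most $\chi^2$ and is additive over products. Since $\pi_i\ge\pi_s$ for $i<s$, we get $\mathrm{KL}(\mu^{(s)}\|\mu)\lesssim\eta_s^2$. Pinsker's inequality now gives $\|\mu^{(s)}-\mu\|\lesssim\eta_s$. ∎

### 4.3 The assignment probabilities

By Lemma 9(e), we would like to choose $s$ with probability $P_s+K_s$. These numbers can sum to more than 1, so we modify them.

Let $n=\lceil d/2\rceil$, $Y=\{1,\dots,n\}$ and $Z=\{n+1,\dots,d\}$. Then $d/3\le|Z|\le d/2$.

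**A stopping rule.** Let $G_s$ be the indicator that $|R_1+\dots+R_j|\le0.01$ for all $j<s$. It depends only on $\ell_1,\dots,\ell_{s-1}$, and $1=G_1\ge G_2\ge\cdots$. Kolmogorov's inequality and Lemma 9(a) give
$$\mathbb E(1-G_s)\lesssim\min(1,v_s^2)\le v_s\le\eta_s. \tag{7}$$
Since $R_s\le0.011$, the stopped sums satisfy, pointwise,
$$\sum_{i\in Y}R_iG_i\le0.021,\qquad \sum_{s\in Z}R_sG_s\le0.031. \tag{8}$$
For the second bound, note that the sum vanishes unless $|R_1+\dots+R_n|\le0.01$.

**The excess demand of $Y$.** Define
$$X=\Big(\sum_{i\in Y}(K_iG_i-W_i)\Big)^+\le\Big(\sum_{i\in Y}R_iG_i\Big)^++\sum_{i\in Y}|W_i-B_i| .$$
By (5) and (8), $X\le0.05$. Put $\kappa=1-4X\in[0.8,1]$.

Fix $s\in Z$. The sum $\sum_{i\in Y}R_iG_i$ is independent of $\ell_s$ and has orthogonal terms, so its second moment is $\lesssim v_s^2$. By Lemma 9(a,d), the expectation of $\sum_{i\in Y}|W_i-B_i|$ given $\ell_s$ is
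$$\lesssim\sum_{i\in Y}\alpha_i/\sqrt d\lesssim(1-\pi_s)/\sqrt d\le v_s.$$
Therefore
$$\mathbb E[X\mid\ell_s]\lesssim v_s\qquad(s\in Z). \tag{9}$$

**The imbalance of $Z$.** For $s\in Z$, define
$$\theta_s=G_s\cdot\min\Big\{1,\ \frac{\kappa W_s}{B_s}\Big|_{\ell_s=0},\ \frac{\kappa W_s}{B_s}\Big|_{\ell_s=b_s}\Big\},$$
where the other coordinates are held fixed. Thus $\theta_s$ *does not depend on $\ell_s$*. It satisfies
$$\theta_sB_s\le\kappa W_s,\qquad \tfrac34G_s\le\theta_s\le G_s,\qquad \mathbb E(1-\theta_s)\lesssim\eta_s. \tag{10}$$
The first two statements follow from the definition and (5). For the third, (7), (9) and Lemma 9(d) give
$$\mathbb E(1-\theta_s)\le\mathbb E(1-G_s)+\sum_{x\in\{0,b_s\}}\mathbb E\Big[4X+\Big|1-\frac{W_s}{B_s}\Big|\ \Big|\ \ell_s=x\Big]\lesssim v_s+d^{-1/2}\lesssim\eta_s .$$

Let $T=\sum_{s\in Z}R_s\theta_s$. Using $R_s\ge-B_s$ together with (5), (8) and (10),
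$$T\le\sum_{s\in Z}R_sG_s+\tfrac14\sum_{s\in Z}B_s\le\tfrac14. \tag{11}$$

**The shares in which $Y$ absorbs $T$.** Put
$$H=\frac1n\sum_{i\in Y}h_i,\qquad H^+=\frac1n\sum_{i\in Y}h_i^+,\qquad g_i=\frac{h_i}{n\max(1,H)}\quad(i\in Y),$$
and let $g=\sum_{i\in Y}g_i=\min(1,H)$. These functions depend only on the coordinates in $Y$. By (4) and independence, $H$ and $H^+$ have mean 1 and variance $\lesssim\eta_n^2$. With (10), this gives
$$\mathbb E|H^+-H|\lesssim\eta_s,\qquad \mathbb E(1-g\theta_s)\lesssim\eta_s\qquad(s\in Z). \tag{12}$$

**The probabilities.** Define
$$p_i=P_i+K_iG_i-g_iT\quad(i\in Y),\qquad\qquad p_s=\kappa P_s+g\,\theta_sK_s\quad(s\in Z).$$

These are nonnegative. The only case to check is $i\in Y$ with $T>0$. Then $G_{n+1}=1$, so $G_i=1$. By (11) and Lemma 9(b), $g_iT\le h_i/(2d)\le P_i+K_i$.

They also sum to at most 1. Let $S=\sum_{s\in Z}(P_s+W_s)$, which is at least $0.99/3>1/4$. By the definition of $X$ and (10),
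$$\begin{aligned}\sum_{s=1}^dp_s&=\sum_{i\in Y}(P_i+K_iG_i)+\sum_{s\in Z}(\kappa P_s+g\,\theta_sB_s)\\&\le(1-S+X)+\kappa S=1+X(1-4S)\le1 .\end{aligned}$$

Given $\ell$, let $\sigma=s$ with probability $p_s(\ell)$, and let $\sigma=\bot$ otherwise. With $\mathbf e_\bot=0$, the law of $\ell+\mathbf e_\sigma$ is
$$\hat\mu=\mu+\sum_s\Delta_s(p_s\mu).$$

### 4.4 The remaining error

By Lemma 9(e),
$$\mu'-\hat\mu=\sum_s\Delta_s\big((P_s+K_s-p_s)\mu+r_s^0\big).$$
The terms $g_iT$ in this expression need not be small enough for server $i\in Y$. We reroute them along the coordinates in $Z$. Since $g_i\theta_s$ does not depend on $\ell_s$, Lemma 9(c) gives the exact identity
$$\sum_{i\in Y}\Delta_i(g_iT\mu)=\sum_{s\in Z}\Delta_s(\gamma_s\otimes\zeta_s),\qquad \zeta_s=\sum_{i\in Y}\Delta_i(g_i\theta_s\,\mu_{-s}),$$
where $\gamma_s$ occupies coordinate $s$.

If each $g_i\theta_s$ is replaced by the larger quantity $h_i/n$, then $\zeta_s$ becomes $(H^+-H)\mu_{-s}$. This replacement changes $\zeta_s$ by norm at most $2\,\mathbb E(H-g\theta_s)=2\,\mathbb E(1-g\theta_s)$. So (12) gives $\|\zeta_s\|\lesssim\eta_s$.

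We have now written $\mu'-\hat\mu=\sum_s\Delta_sr_s$, where
$$\begin{aligned}r_i&=r_i^0+K_i(1-G_i)\mu&&(i\in Y),\\ r_s&=r_s^0+K_s(1-g\theta_s)\mu+4XP_s\mu+\gamma_s\otimes\zeta_s&&(s\in Z).\end{aligned}$$
Here $K_i$ is independent of $G_i$, and $K_s$ is independent of $g\theta_s$. So Lemma 9, together with (5), (7), (9) and (12), yields
$$\|r_i\|\lesssim\alpha_i\eta_i\lesssim\Gamma_i\eta_i,\qquad \|r_s\|\lesssim\alpha_s\eta_s+\frac{v_s}d+\Gamma_s\eta_s\lesssim\Gamma_s\eta_s .$$
Generate $\ell'\sim\mu'$ from $\ell+\mathbf e_\sigma$ using the coupling of Lemma 8. This proves Proposition 7. ∎

## 5. The lower bound in Theorem 1

Let $q=\lfloor d/2\rfloor$ and $p=q/d$. Take $d$ *groups* of $d$ servers each, all of capacity $b$. The input has two phases.

1. Each group receives $db-q$ requests adjacent to all its members.
2. Each group is ordered independently and uniformly at random. The $j$-th *team* consists of the $j$-th member of every group. Each team receives $q$ requests adjacent to all its members.

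Every server has degree $db$ and every request has degree $d$.

Condition on the algorithm's behavior in the first phase. The residual capacities in each group are nonnegative integers summing to at least $q$. For the purpose of a lower bound, decrease them until they sum to exactly $q$. The residual capacity of a given team is then at least $\xi_1+\dots+\xi_d$, where the $\xi_i$ are independent and integer valued with mean $p$. The team leaves at least $(\sum_i\xi_i-q)^+$ units unused.

On the integers, a convex function $\psi$ lies on or above the line through $(0,\psi(0))$ and $(1,\psi(1))$. Hence $\mathbb E\psi(\xi_i)\ge(1-p)\psi(0)+p\psi(1)$. Replace the $\xi_i$ by Bernoulli variables one at a time. It follows that the team's expected unused capacity is at least
$$\mathbb EM^+=\tfrac12\mathbb E|M|,\qquad M=\mathrm{Bin}(d,p)-q .$$

Let $V=\mathbb EM^2=dp(1-p)$. Since $p(1-p)\ge2/9$,
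$$\mathbb EM^4=3V^2+V\big(1-6p(1-p)\big)\le3V^2.$$
By Hölder's inequality,
$$\mathbb E|M|\ge\frac{V^{3/2}}{(\mathbb EM^4)^{1/2}}\ge\sqrt{2d/27}>\frac{\sqrt d}4.$$
Each team has total capacity $db$. So the expected unused fraction is at least $1/(8b\sqrt d)$ on average over the inputs, and hence on some fixed input. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For $0\le t\le kb$ and $l\ge0$, let
$$\Phi_t(l)=\mathbb E\big(b-l-\mathrm{Bin}(kb-t,1/d)\big)^+ .$$
Then $\Phi_0(0)=bL$ and $\Phi_{kb}(l)=(b-l)^+$. Each $\Phi_t$ is nonincreasing in $l$, and
$$\Phi_t(l)=\tfrac1d\,\Phi_{t+1}(l+1)+\big(1-\tfrac1d\big)\Phi_{t+1}(l). \tag{13}$$

### 6.1 The algorithm

Ignore the edges of a server after its first $kb$. A server $s$ that has seen $t_s$ edges and has been offered $l_s$ requests has *potential*
$$w_s=\frac{\Phi_{t_s}(l_s)}{bL}.$$
Initially $w_s=1$. Pad the neighborhood $N$ of each request to size $d$ with dummies whose potential is always 0.

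For $i,j\in N$, let $w_i^j$ be the new potential of $i$ if the request is offered to $j$. Put $\lambda=1/(e\,dkb)$. Offer the request to $j\in N$ with probability
$$p_j\propto\exp\Big(-\lambda\sum_{i\in N}w_i^j\Big).$$
A real server accepts if it has spare capacity.

We need two inequalities. First, (13) gives $\frac1d\sum_jw_i^j=w_i$. By Jensen's inequality, the normalizing constant of $p$ is at least $d\exp(-\lambda\sum_{i\in N}w_i)$. Thus
$$p_j\le\frac1d\exp\Big(\lambda\sum_{i\in N}(w_i-w_i^j)\Big). \tag{14}$$

Second, by monotonicity we can write $w_i^j=x_i(1-y_i\mathbf 1[j=i])$ with $x_i\ge0$ and $y_i\in[0,1]$. Then $w_i=x_i(1-y_i/d)$. So for every $A\subseteq N$,
$$\frac1d\sum_{j\in N}\prod_{i\in A}w_i^j=\Big(1-\frac1d\sum_{i\in A}y_i\Big)\prod_{i\in A}x_i\le\prod_{i\in A}w_i. \tag{15}$$

Let $\Psi(w)=we^{\lambda w}$ and $c_t=e^\lambda(1+e\lambda)^{(d-1)t}$. For $t\le kb$ we have $c_t\le\exp(\lambda+(d-1)/d)\le e$.

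**Lemma 10.** At all times, every set $A$ of real servers satisfies
$$\mathbb E\prod_{s\in A}\Psi(w_s)\le\prod_{s\in A}c_{t_s}.$$

*Proof.* Initially equality holds. Consider a request with neighborhood $N$. If $A\cap N=\emptyset$, neither side changes.

Otherwise, let $w'$ denote the new potentials. Apply (14), drop the factors $e^{-\lambda w_i^j}\le1$ for $i\in N\setminus A$, and apply (15) to $A\cap N$. This gives
$$\mathbb E\Big[\prod_{s\in A}\Psi(w_s')\,\Big|\,\text{past}\Big]\le\prod_{s\in A}\Psi(w_s)\prod_{i\in N\setminus A}e^{\lambda w_i}\le\prod_{s\in A}\Psi(w_s)\prod_{i\in N\setminus A}\big(1+\lambda\Psi(w_i)\big).$$
The last step uses $e^x\le1+xe^x$. Dummies contribute factors equal to 1.

Expand the last product and apply the induction hypothesis to each resulting set. Since $|N\setminus A|\le d-1$ and $c_t\le e$, the expectation is at most $(1+e\lambda)^{d-1}\prod_{s\in A}c_{t_s}$. At least one $t_s$ with $s\in A$ increases by one, which pays for the extra factor. ∎

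At the end, $w_s=D_s/(bL)$, where $D_s$ is the unused capacity of $s$. As $D_s$ is a nonnegative integer,
$$\Psi(w_s)\ge\frac{D_s}{bL}\,e^{\lambda/(bL)}.$$
Lemma 10 with $A=\{s\}$ gives $\mathbb ED_s/b\le eL\,e^{-\lambda/(bL)}$. This is the upper bound of Theorem 2.

*Remark (unequal capacities).* Suppose the minimum capacity is $b$. Split each server into pieces with capacities in $[b,2b)$, served by consecutive blocks of its edges, and halve $\lambda$. Since $L_{\rm det}(k,d,b)$ is decreasing in $b$ for $k\ge d$ [3], the same proof gives loss at most $eL\exp\big(-1/(4e\,dkb^2L)\big)$.

### 6.2 The lower bound

Take $n=\lceil dkb^2/L\rceil$ servers, and first consider a deterministic algorithm. Call a server *open* if its load is below $b$ and its degree is below $kb$. While there are $d$ open servers with equal loads and equal degrees, present a request adjacent to the lexicographically first such set. This process stops after at most $Q=nkb/d$ requests.

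Let $t_s$ and $l_s$ denote degrees and loads. By (13) and monotonicity, $\sum_s\Phi_{t_s}(l_s)$ never decreases, whether or not a request is matched. So its final value is at least $nbL\ge dkb^3$.

At the end there are at most $(d-1)kb^2$ open servers, and each contributes at most $b$ to the sum. Full servers contribute 0. Hence some server has degree $kb$ and load below $b$. Complete the input with degree-one requests until every server has degree exactly $kb$. That server receives no further edge and stays unfilled.

The input is determined by the algorithm's answers in the first part, and each answer has $d+1$ possible values. So there is a fixed family of at most $(d+1)^Q$ inputs such that every deterministic algorithm leaves capacity unused on at least one of them. Averaging uniformly over this family gives
$$L_{\rm rand}\ge\frac{(d+1)^{-Q}}{nb}.$$
Since $\ln(d+1)/d\le0.55$ and $\ln(nb)\le nkb/(2e)$,
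$$\ln\frac1{L_{\rm rand}}\le nkb\le\frac{2dk^2b^3}L .$$

The asymptotic statement follows by substituting $L=e^{-(\beta+o(1))b}$ into the two bounds. This completes the proof of Theorem 2. ∎
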